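\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\px}[1]{\kk\langle #1\rangle}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kar}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{t:free}}
\newtheorem*{thmB}{Theorem \ref{t:fg}}
\newtheorem*{thmC}{Theorem \ref{t:conj}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Nonlinear automorphisms of free algebras]{Invariants and conjugacy of\\ nonlinear automorphisms of free algebras}
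\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the free associative algebra of rank $n$ over a field. The invariants of a finite linear group acting on $F$ form a free algebra, which is finitely generated only for groups of scalars. This paper concerns nonlinear actions. In every characteristic, the invariants remain free if the group fixes some of the variables and is linear in the others, with coefficients depending on the fixed ones. On the other hand, no effective criterion for finite generation survives: in characteristic $p$ and for $n\ge5$, it is undecidable whether a triangular automorphism of order $p$ has finitely generated invariants. A similar construction shows that the conjugacy problem in the automorphism group of $F$ is unsolvable for $n\ge6$, over every field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

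A finite group of automorphisms of a polynomial ring always has a finitely generated ring of invariants, but this ring is rarely polynomial. For linear actions on a free algebra $F=\px{x_1,\dots,x_n}$, the two properties trade places. Lane \cite{Lan} and Kharchenko \cite{Kha1} proved that the algebra of invariants $F^G$ is always free. Answering a question of Montgomery, Dicks and Formanek \cite{DF} and Kharchenko \cite{Kha2} showed that for finite $G$ it is finitely generated only if $G$ consists of scalars. The freeness theorem has counterparts for homogeneous derivations \cite{Joo} and for Hopf algebras \cite{FMP}; see \cite[Chapter 6]{Coh} for an exposition of the theory.

These results depend on an invariant grading in which every variable has positive degree. For $n=2$ one can go further, since $\Aut F$ is isomorphic to the automorphism group of the affine plane \cite{ML,Cze}; for instance, kernels of locally nilpotent derivations are described in \cite{DML}. In higher rank there are wild automorphisms \cite{Umi}, and to our knowledge three basic questions have remained unanswered. Are the invariants of a finite group still free? Can one tell when they are finitely generated? Can one tell when two automorphisms differ only by a change of variables?

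We settle the last two questions in the negative, in all but a few small ranks. We do not settle the first one in general, but we answer it affirmatively for a large class of nonlinear actions by admitting variables of degree zero.

\begin{thmA}
Let $X$ and $Y$ be disjoint finite sets, and let $G$ be a finite group of automorphisms of $\px{X\cup Y}$ that fix $X$ pointwise and preserve the grading by degree in $Y$. Then $\px{X\cup Y}^G$ is a free algebra.
\end{thmA}

The groups in question are the finite groups of invertible matrices over $\px X\otimes\px X^{\rm op}$, and $X=\emptyset$ is the classical case. No assumption on the characteristic is needed. The first half of the proof is a relative version of the argument of Lane and Kharchenko; it presents the invariants as the tensor algebra of a projective $\px X$-bimodule. The second half shows that this bimodule is free.

The same method applies to the triangular automorphisms
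$$y_i\mapsto y_i+f_i\qquad (f_i\in\px X),$$
which we call \emph{translations}. In characteristic $p$, a nontrivial translation has order $p$. The size of its algebra of invariants is governed by the algebra with generators $X$ and relators $f_i$, and this leads to the second result.

\begin{thmB}
Let $\kar\kk=p>0$ and $n\ge5$. There is no algorithm that decides whether a translation of $\px{x_1,\dots,x_n}$ has a finitely generated algebra of invariants. When this algebra is finitely generated, the degree needed to generate it is not bounded by any computable function of the degree of the translation.
\end{thmB}

If a translation leaves one variable unused, its invariants are again free (Theorem~\ref{t:spare}). In characteristic $p$ their rank is either $p(n-1)+1$ or infinite, and the first case occurs precisely for the conjugates of the simplest translation. The conjugacy criterion holds in characteristic zero as well.

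\begin{thmC}
Let $\kk$ be any field and $n\ge 6$. There is no algorithm that decides whether a translation of $\px{x_1,\dots,x_n}$ is conjugate to the automorphism $(x_1,\dots,x_{n-1},x_n+1)$. In particular, the conjugacy problem in $\Aut\px{x_1,\dots,x_n}$ is unsolvable.
\end{thmC}

In both undecidability statements, the inputs may be restricted to have integer coefficients.

\section{Preliminaries}

All algebras are unital algebras over a field $\kk$, and unadorned tensor products are over $\kk$. Fix a finite set $X$ and write $A=\px X$. A \emph{bimodule} is a module over $A\otimes A^{\rm op}$. It is \emph{left free} if it is free as a left $A$-module. If $M$ is a free left $A$-module and $M'$ is a free right $A$-module, then $M\otimes M'$ is a free bimodule. The tensor algebra of a bimodule $Q$ is denoted $T_A(Q)$. If $Q$ is free with basis $Z$, then $T_A(Q)=\px{X\cup Z}$.

We use the following known facts.
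\begin{enumerate}[(a)]
\item For every division algebra $D$, submodules of free left or right modules over $D\otimes A$ are free \cite[Chapter 2]{Coh}.
\item There is an exact sequence of bimodules
$$0\to A\otimes\kk X\otimes A\to A\otimes A\to A\to0,$$
in which $1\otimes x\otimes1\mapsto x\otimes1-1\otimes x$. It splits as a sequence of left modules.
\item If $|X|\le1$, every projective bimodule is free. This is Seshadri's theorem \cite{Ses} for finitely generated bimodules, and Bass's theorem \cite{Bas} for the others.
\item Every finitely presented $A$-module has a free submodule of finite codimension over $\kk$ \cite{Lew}.
\item If $U$ is a finite-dimensional vector space and a finite subgroup $G$ of $\GL(U)$ contains a non-scalar element, then the algebra $\bigoplus_m(U^{\otimes m})^G$ is not finitely generated \cite{DF,Kha2}.
\end{enumerate}

\begin{lemma}\label{l:proj}
Let $N$ be a subbimodule of a projective bimodule $M$. If $M/N$ is left free, then $N$ is a projective bimodule.
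\end{lemma}

\begin{proof}
Let $H=M/N$. Applying $H\otimes_A-$ to (b) gives an exact sequence
$$0\to H\otimes\kk X\otimes A\to H\otimes A\to H\to0,$$
whose first two terms are free bimodules. The claim follows from Schanuel's lemma.
\end{proof}

The next lemma is the ring version of an argument that Derksen and Vol\v{c}i\v{c} use for skew fields \cite[Theorem 3.3]{DV}.

\begin{lemma}\label{l:rewrite}
Let $S$ be a subalgebra of a finitely generated algebra $F$. If $F$ has a finite basis containing $1$ as a left $S$-module, then $S$ is finitely generated.
\end{lemma}

\begin{proof}
Let $1=b_1,\dots,b_r$ be the basis. The equations $b_iu=\sum_j\rho(u)_{ij}b_j$ define a homomorphism $\rho:F\to S^{r\times r}$. Let $E\subseteq S$ be the subalgebra generated by the entries of $\rho(u)$, where $u$ runs through a finite generating set of $F$. Then $\rho(F)\subseteq E^{r\times r}$. Since $\rho(s)_{11}=s$ for $s\in S$, we get $S=E$.
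\end{proof}

\section{Gradings with variables of degree zero}

In this section we prove Theorem \ref{t:free}. From now on, $Y$ is a finite set disjoint from $X$, and
$$F=\px{X\cup Y}=T_A(P),\qquad P=A\otimes\kk Y\otimes A.$$
We grade $F$ by degree in $Y$, so $F_0=A$, $F_1=P$ and $F_m=F_{m-1}\otimes_AP$.

\subsection{Kernels are tensor algebras}

The following statement covers both automorphisms and derivations.

\begin{proposition}\label{p:tensor}
Let $\epsilon\in\{0,1\}$, and let $D:F\to F^r$ be a linear map with $D(F_m)\subseteq F_{m-\epsilon}^r$ for all $m$. Assume that $S=\ker D$ is a subalgebra containing $A$, and that
$$D(sua)=sD(u)a\qquad\text{for all } s\in S,\ u\in F,\ a\in A.$$
Then there are projective subbimodules $Q_m\subseteq S_m$ for $m\ge1$ such that $S=T_A(\bigoplus_mQ_m)$. Furthermore, $F$ is a free left $S$-module with a homogeneous basis containing $1$.
\end{proposition}

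\begin{proof}
We construct the $Q_m$ inductively, so that the following hold:
\begin{enumerate}
\item the multiplication map $\bigoplus_{i=1}^mQ_i\otimes_AF_{m-i}\to F_m$ is injective, and its cokernel $H_m$ is left free;
\item if $m\ge1$, this map sends $\bigoplus_{i=1}^mQ_i\otimes_AS_{m-i}$ onto $S_m$.
\end{enumerate}
For $m=0$ we have $H_0=A$. Let $m\ge1$, and suppose that $Q_1,\dots,Q_{m-1}$ have been found. Put
$$K_j=\bigoplus_{i=1}^{m-1}Q_i\otimes_AF_{j-i}\qquad\text{for } j=m-1,m.$$
By induction, $K_{m-1}$ embeds in $F_{m-1}$ with left free quotient $H_{m-1}$. Since $P$ is left free, applying $-\otimes_AP$ shows that $K_m$ embeds in $F_m$, and that
\begin{equation}\label{e:quot}
F_m/K_m\cong H_{m-1}\otimes\kk Y\otimes A
\end{equation}
is a free bimodule.

By the assumption on $D$, its restriction to $K_m$ is the map $\bigoplus_i(1\otimes D):K_m\to K_{m-\epsilon}^r$. The $Q_i$ are flat right $A$-modules, so its kernel is
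\begin{equation}\label{e:dec}
S_m\cap K_m=\bigoplus_{i=1}^{m-1}Q_i\otimes_AS_{m-i}.
\end{equation}
Its cokernel is $\bigoplus_iQ_i\otimes_AC_{m-i}$, where $C_j=F_{j-\epsilon}^r/D(F_j)$. Because $Q_i$ is projective, $Q_i\otimes_AC_{m-i}$ is a summand of a direct sum of copies of $A\otimes C_{m-i}$, and is thus left free by (a). We have seen that $F_{m-\epsilon}/K_{m-\epsilon}$ is left free for both values of $\epsilon$. Hence $F^r_{m-\epsilon}/D(K_m)$ is left free. By (a), so is its subbimodule
$$D(F_m)/D(K_m)\cong F_m/(K_m+S_m)=:H_m.$$

Lemma \ref{l:proj}, applied inside the free bimodule \eqref{e:quot}, now shows that $(K_m+S_m)/K_m\cong S_m/(S_m\cap K_m)$ is projective. Therefore $S_m=(S_m\cap K_m)\oplus Q_m$ for a projective subbimodule $Q_m$. Then $K_m+S_m=K_m\oplus Q_m$, which gives (1), while (2) follows from \eqref{e:dec}.

Iterating (2) yields $S=T_A(\bigoplus_mQ_m)$. By (1), each map $F_m\to H_m$ splits over $A$ on the left; let $H'_m\subseteq F_m$ be the image of a splitting. Iterating (1) yields $F=S\otimes_A\bigoplus_mH'_m$. The $H_m'$ are free left $A$-modules and $H_0'=A$, so the last assertion follows.
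\end{proof}

To pass from projective to free bimodules we use Eilenberg's swindle.

\begin{corollary}\label{c:swindle}
Let $S$ be as in Proposition \ref{p:tensor}. Suppose that for infinitely many $m$ there is a bimodule homomorphism from $S_m$ onto a nonzero free bimodule that vanishes on $S_iS_{m-i}$ for $0<i<m$. Then $S$ is a free algebra of infinite rank.
\end{corollary}

\begin{proof}
Such a homomorphism remains surjective on $Q_m$, so $Q_m$ has a nonzero free summand. Thus $Q=\bigoplus_mQ_m\cong Q'\oplus E$, where $E$ is free of countably infinite rank. The bimodule $Q'$ is projective and countably generated, so $Q'\oplus Q''\cong E$ for some $Q''$. Then
$$E\cong(Q'\oplus Q'')\oplus(Q'\oplus Q'')\oplus\cdots\cong Q'\oplus E\cong Q,$$
and $S\cong T_A(E)$.
\end{proof}

\begin{example}
The Anick automorphism
$$x\mapsto x+z(xz-zy),\qquad y\mapsto y+(xz-zy)z,\qquad z\mapsto z$$
is wild in characteristic zero \cite{Umi}, and has order $p$ in characteristic $p$. It preserves the grading with $X=\{z\}$ and $Y=\{x,y\}$. By Proposition \ref{p:tensor} and (c), its fixed algebra is free over every field.
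\end{example}

\subsection{Finite groups}

For $|X|\ge2$ we construct the homomorphisms required in Corollary \ref{c:swindle} by evaluating the inner occurrences of $X$ at matrices.

\begin{lemma}\label{l:rep}
Let $|X|\ge2$ and $d\ge1$. For some $N$ there is a surjective homomorphism $\phi:A\to\kk^{N\times N}$ that is injective on polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
Choose a word $w=w_0\cdots w_{N-1}$ in $X$, of prime length $N>d$, that contains all words of length $d$. Its cyclic shifts are pairwise distinct. Let $E_{ij}$ be the matrix units, indexed modulo $N$, and set $\phi(x)=\sum_{l:\,w_l=x}E_{l,l+1}$. For a word $u$, the matrix $\phi(u)$ is the sum of $E_{l,l+|u|}$ over the positions $l$ at which $u$ occurs cyclically in $w$. Hence the words of length at most $d$ have nonzero images with pairwise disjoint supports. Finally, $\phi(w)=E_{00}$ and the cyclic shift $\phi(\sum_{x\in X}x)$ generate $\kk^{N\times N}$.
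\end{proof}

For a finite group $H$ we write $\tr_H=\sum_{h\in H}h$.

\begin{theorem}\label{t:free}
Let $G$ be a finite group of automorphisms of $F=\px{X\cup Y}$ that fix $X$ pointwise and preserve the grading by degree in $Y$. Then $F^G$ is a free algebra.
\end{theorem}

\begin{proof}
Proposition \ref{p:tensor} applies to $D=(g-1)_{g\in G}$ and $S=F^G$. By (c) we may assume $|X|\ge2$, and clearly we may assume $G\neq1$.

Let $d$ bound the total degrees of the $g(y)$ for $g\in G$ and $y\in Y$, and choose $\phi$ as in Lemma \ref{l:rep}. It makes $W=\kk^N$ into a left $A$-module and $W^*$ into a right $A$-module. Consider the $G$-spaces
$$L=P\otimes_AW,\qquad L'=W^*\otimes_AP,\qquad U=W^*\otimes_AP\otimes_AW.$$
For $g\in G$ and $\lambda\in\kk$, the endomorphism $g-\lambda$ of $P$ is given by a matrix over $A\otimes A^{\rm op}$. The induced map on $U=W^*\otimes\kk Y\otimes W$ is obtained by applying $\phi\otimes\phi$ to its entries. By the choice of $\phi$, if $g=\lambda$ on $U$ then $g=\lambda$ on $P$. In particular, $G$ acts faithfully on $U$.

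For $i\ge1$ let $L_i=L\otimes U^{\otimes(i-1)}$ and $L'_i=U^{\otimes(i-1)}\otimes L'$. These are free left and right $A$-modules, respectively, and
\begin{equation}\label{e:fibre}
W^*\otimes_AL_i=U^{\otimes i}=L_i'\otimes_AW.
\end{equation}
View $\phi$ as a surjection of bimodules $A\to W\otimes W^*$. Inserting it between all consecutive factors of $F_m=P\otimes_A\cdots\otimes_AP$ gives, for $m\ge2$, an equivariant surjection of bimodules
$$\gamma:F_m\to L\otimes U^{\otimes(m-2)}\otimes L'.$$
For $0<i<m$ its target is $L_i\otimes L'_{m-i}$, and by construction
\begin{equation}\label{e:cut}
\gamma(S_iS_{m-i})\subseteq L_i^G\otimes(L'_{m-i})^G.
\end{equation}

\emph{Case 1: $\kar\kk$ does not divide $|G|$.}
If $G$ acts on $U$ by scalars, it acts on $P$ by scalars. Then $S=T_A(F_{|G|})$ is free. Assume this is not so.

By Maschke's argument, $L$ is projective over $A\otimes\kk G$. This ring is a product of matrix rings over rings as in (a), so $L\cong A\otimes E$ for a finite-dimensional $\kk G$-module $E$. Likewise $L'\cong E'\otimes A$. By \eqref{e:fibre} we have $E^N\cong U\cong(E')^N$. Let
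$$B_m=(E\otimes U^{\otimes(m-2)}\otimes E')^G\Big/\sum_{0<i<m}(E\otimes U^{\otimes(i-1)})^G\otimes(U^{\otimes(m-i-1)}\otimes E')^G.$$
The direct sum of $N^2$ copies of $B_m$ is the space of indecomposable elements of degree $m$ in $\bigoplus_j(U^{\otimes j})^G$. By (e), $B_m\ne0$ for infinitely many $m$. Since $\gamma$ is surjective on invariants, it induces a surjection $S_m\to A\otimes B_m\otimes A$, which vanishes on all $S_iS_{m-i}$ by \eqref{e:cut}. Corollary \ref{c:swindle} applies.

\emph{Case 2: $p=\kar\kk$ divides $|G|$.}
An element of order $p$ fixes some nonzero $\pi\in U^*$. Let $H$ be the stabilizer of the line $\kk\pi$, and write $\pi\circ h=\chi(h)\pi$ for $h\in H$. Since $p$ divides $|\ker\chi|$,
\begin{equation}\label{e:char}
\sum_{h\in H}\chi(h)^l=0\qquad\text{for all integers } l.
\end{equation}
The group $H$ acts faithfully on the field of fractions of the symmetric algebra of $U$, so $\tr_H$ is nonzero on this field. Every fraction can be written with an invariant denominator. Hence $\tr_H$ is nonzero on some symmetric power of $U$, and thus on some $U^{\otimes i}$; here $i\ge1$ because $p$ divides $|H|$. By \eqref{e:fibre}, there are least integers $a,b\ge1$ such that
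$$M=\tr_H(L_a)\ne0\qquad\text{and}\qquad M'=\tr_H(L'_b)\ne0.$$
By (a), $M\otimes M'$ is a nonzero free bimodule.

Let $j$ be a positive multiple of $|G|$ and $m=a+j+b$. The map
$$\psi=1\otimes\pi^{\otimes j}\otimes1:\ L_a\otimes U^{\otimes j}\otimes L'_b\to L_a\otimes L'_b$$
is $H$-equivariant. The operators $\tr_H\otimes1$ and $1\otimes\tr_H$ agree on $H$-invariant tensors. Therefore
$$\Psi=(\tr_H\otimes1)\,\psi\gamma=(1\otimes\tr_H)\,\psi\gamma$$
is a bimodule homomorphism on $S_m$ with values in $(M\otimes L_b')\cap(L_a\otimes M')=M\otimes M'$.

We claim that $\Psi$ is surjective. For $g\notin H$, the functionals $\pi\circ g$ and $\pi$ are not proportional. Since $j\ge|G|$, we can choose $\xi_1,\dots,\xi_j\in U$ with $\pi(\xi_l)=1$ for all $l$, such that each $g\notin H$ satisfies $\pi(g\xi_l)=0$ for some $l$. Let $\xi=\xi_1\otimes\cdots\otimes\xi_j$. Then $\pi^{\otimes j}(g\xi)$ is $1$ for $g\in H$ and $0$ otherwise. Given $u\in L_a$ and $v\in L'_b$, pick $w\in F_m$ with $\gamma(w)=u\otimes\xi\otimes v$. Then
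$$\Psi(\tr_Gw)=(\tr_H\otimes1)\sum_{h\in H}hu\otimes hv=\t_{H}u\otimes\tr_Hv,$$
where $\t_H=\tr_H$, and this proves the claim.

It remains to show that $\Psi$ vanishes on $S_iS_{m-i}$ for $0<i<m$. We use \eqref{e:cut} and distinguish three cases.

If $i<a$, then $\psi\gamma(S_iS_{m-i})\subseteq(L_i^G\otimes U^{\otimes(a-i)})\otimes L'_b$. By the minimality of $a$ and \eqref{e:fibre}, $\tr_H$ vanishes on $U^{\otimes(a-i)}$, and hence on $L_i^G\otimes U^{\otimes(a-i)}$.

If $i>a+j$, the same argument applies with $1\otimes\tr_H$ and the minimality of $b$.

If $a\le i\le a+j$, then $H$ acts on the subspace $(1\otimes\pi^{\otimes(i-a)})(L_i^G)$ of $L_a$ by the character $\chi^{a-i}$. So $\tr_H$ vanishes on it by \eqref{e:char}.

As $j$ can be arbitrarily large, Corollary \ref{c:swindle} completes the proof.
\end{proof}

\section{Translations}

We turn to automorphisms that do not preserve the grading. Let $Y=\{y_1,\dots,y_s\}$ and $f_1,\dots,f_s\in A$. The \emph{translation} by $f_1,\dots,f_s$ is the automorphism $\sigma$ of $F$ that fixes $A$ and satisfies $\sigma(y_i)=y_i+f_i$. Let $\partial$ be the derivation of $F$ with $\partial(A)=0$ and $\partial(y_i)=f_i$. Then $\ff=\partial(P)$ is the ideal of $A$ generated by $f_1,\dots,f_s$. Write $\delta=\sigma-1$ and $F^\sigma=\ker\delta$.

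\subsection{Comparison with a derivation}

In positive characteristic, $F^\sigma$ and $\ker\partial$ are in general different subalgebras of $F$. They are nevertheless isomorphic.

\begin{proposition}\label{p:compare}
The algebra $F^\sigma$ is isomorphic to $\ker\partial$. Moreover, $F$ is a free left $F^\sigma$-module with a basis containing $1$.
\end{proposition}

\begin{proof}
Define a bimodule endomorphism $\Theta$ of $F$ recursively by $\Theta|_A={\rm id}$ and
$$\Theta(vu)=v\cdot\sigma^{-1}\Theta(u)\qquad\text{for } v\in P,\ u\in F_{m-1}.$$
It changes each homogeneous element only by terms of lower degree, so it is bijective. We show by induction on the degree that $\delta\Theta=\Theta\partial$. Both sides vanish on $A$. For $v\in P$ we have $\sigma v=v+\partial v$ with $\partial v\in A$, so
$$\delta\Theta(vu)=\partial v\cdot\Theta(u)+v\cdot\sigma^{-1}\delta\Theta(u)
=\Theta(\partial v\cdot u)+\Theta(v\cdot\partial u)=\Theta\partial(vu).$$
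Thus $F^\sigma=\Theta(S)$, where $S=\ker\partial$. In particular, the leading form of every element of $F^\sigma$ lies in $S$.

By Proposition \ref{p:tensor} we can write $S=T_A(Q)$. The restriction of $\Theta$ to $Q$ extends to a homomorphism of algebras $\iota:S\to F^\sigma$ fixing $A$. It preserves leading forms, and is therefore bijective. Let $\mathcal B\ni1$ be a homogeneous basis of $F$ as a left $S$-module. The linear map $\sum_{b\in\mathcal B}s_bb\mapsto\sum_{b\in\mathcal B}\iota(s_b)b$ also preserves leading forms, so it is a bijection of $F$. Hence $\mathcal B$ is a basis over $F^\sigma$.
\end{proof}

\subsection{Finite generation}

The hypothesis on $A/\ff$ in the next proposition includes the case $A/\ff=0$.

\begin{proposition}\label{p:fg}
Let $\kar\kk=p>0$, and assume that $A/\ff$ has no nonzero finite-dimensional modules. The following are equivalent:
\begin{enumerate}
\item $\ff=A$;
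\item $F$ has finite rank as a left $F^\sigma$-module;
\item $F^\sigma$ is a finitely generated algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). There is $z\in P$ with $\sigma z=z+1$. The map $\delta$ is left $F^\sigma$-linear, $\delta^p=0$, and $\delta^i(z^i)=i!$. If $\delta^{i+1}u=0$ for some $i<p$, then $\delta^iu\in F^\sigma$, and $\delta^i$ annihilates $u-\frac1{i!}\delta^i(u)z^i$. By induction on $i$, it follows that $F=\sum_{i<p}F^\sigma z^i$.

(2)$\Rightarrow$(3). This holds by Proposition \ref{p:compare} and Lemma \ref{l:rewrite}.

(3)$\Rightarrow$(1). Suppose that $\ff\ne A$. The hypothesis then forces $\ff\ne0$ and $|X|\ge2$. By Propositions \ref{p:tensor} and \ref{p:compare}, the graded algebra $\ker\partial$ is finitely generated and has $A$ as its component of degree zero. So its component of degree one, $Q_1=\ker(\partial:P\to\ff)$, is a finitely generated bimodule. Let $I$ be the ideal of $A$ generated by $X$. Applying $-\otimes_AA/I$ to the exact sequence $Q_1\to P\to\ff\to0$ shows that $M=\ff/\ff I$ is a finitely presented left $A$-module. It is annihilated by the nonzero ideal $\ff I$, so it has no nonzero free submodules. By (d), $M$ is finite-dimensional.

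The submodule $(\ff\cap I)/\ff I$ of $M$ is annihilated by $\ff$, and is thus zero by the hypothesis. Its codimension is at most one, so $\dim M\le1$. But $\dim M$ is the rank of $\ff$ as a free right $A$-module. Hence $\ff=gA$ for some $g\ne0$. Let $w$ be the leading word of $g$ in a degree-lexicographic order. For each $x\in X$ we have $xg\in gA$, so $w$ is a prefix of $xw$, and is therefore a power of $x$. Since $|X|\ge2$, we get $w=1$ and $\ff=A$, a contradiction.
\end{proof}

\subsection{Translations with an unused variable}

Let $n=|X|+s$, and let $\tau$ be the automorphism of $F$ that adds $1$ to $y_s$ and fixes all other variables.

\begin{theorem}\label{t:spare}
Assume that $f_s=0$ and $\ff\ne0$.
\begin{enumerate}
\item $\sigma$ is conjugate to $\tau$ in $\Aut F$ if and only if $\ff=A$.
\item $F^\sigma$ is a free algebra. Its rank is $p(n-1)+1$ if $\kar\kk=p>0$ and $\ff=A$, and is infinite otherwise.
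\end{enumerate}
\end{theorem}

\begin{proof}
Write $t=y_s$, and let $F'$ be the subalgebra generated by the remaining variables.

(1) If $\ff=A$, choose $v\in F'_1$ with $\partial v=1$, and let $z=t+v$. Then $X$, $z$ and the elements $y_i-f_iz$ for $i<s$ freely generate $F$. The automorphism $\sigma$ adds $1$ to $z$ and fixes the other generators in this list, so it is conjugate to $\tau$.

Conversely, if $\sigma$ is conjugate to $\tau$, then $1\in\delta(F)$. The homomorphism $F\to A/\ff$ that annihilates $Y$ vanishes on $\delta(F)$, so $A/\ff=0$.

(2) First let $\ff=A$. By (1) it suffices to determine $F^\tau$. Suppose that $\kar\kk=p>0$, and let $E$ be the subalgebra generated by the invariants
$$t^p-t\qquad\text{and}\qquad(\ad t)^i(x),$$
where $0\le i<p$ and $x\ne t$ is a variable. In a degree-lexicographic order with $t$ largest, their leading words are $t^p$ and $t^ix$. Every word is uniquely a product of such words followed by some $t^i$ with $i<p$. Therefore the listed $p(n-1)+1$ elements generate $E$ freely, and $F=\bigoplus_{i<p}Et^i$. If $u=\sum_{i\le l}e_it^i$ with $e_i\in E$, $e_l\ne0$ and $0<l<p$, then the coefficient of $t^{l-1}$ in $\tau u-u$ is $le_l\ne0$. Thus $F^\tau=E$. In characteristic zero, the same argument applies to the generators $(\ad t)^i(x)$ for all $i\ge0$.

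Now let $\ff\ne A$. By Proposition \ref{p:compare}, it suffices to verify the hypothesis of Corollary~\ref{c:swindle} for $S=\ker\partial$. Choose a linear functional $\pi$ on $F'$ with $\pi(1)=1$ that vanishes on $\ff$ and on $F'_m$ for $m>0$. Then $\pi\partial=0$. Fix $j\ge1$, and define $\psi:F\to F'\otimes F'$ by
$$\psi(u_0tu_1t\cdots tu_j)=\pi(u_1)\cdots\pi(u_{j-1})\,u_0\otimes u_j\qquad(u_i\in F'),$$
and by zero on words whose degree in $t$ is not $j$. We have $\psi\partial=(\partial\otimes1+1\otimes\partial)\psi$ and $\psi(F_{j+1})\subseteq F'_1\otimes A+A\otimes F_1'$. Hence
$$\Psi=(\partial\otimes1)\psi=-(1\otimes\partial)\psi$$
is a bimodule homomorphism from $S_{j+1}$ to $(\ff\otimes A)\cap(A\otimes\ff)=\ff\otimes\ff$, which is a nonzero free bimodule by (a). For $u,v\in F'_1$, the element $u\,t^j\,\partial v-\partial u\,t^jv$ lies in $S_{j+1}$ and is mapped to $\partial u\otimes\partial v$. So $\Psi$ is surjective.

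The algebra $S$ is also graded by degree in $t$. Let $u\in S_i$ and $v\in S_{j+1-i}$ be homogeneous in $t$, where $0<i<j+1$. If $uv$ has degree $j$ in $t$, then $u$ or $v$ contains $t$ and none of $y_1,\dots,y_{s-1}$. In the first case $\psi(uv)\in A\otimes F'$, and in the second case $\psi(uv)\in F'\otimes A$. Either way $\Psi(uv)=0$, as required.
\end{proof}

\section{Algorithmic problems}

The criteria of the previous section ask whether a finitely presented algebra is zero. That this is undecidable is a standard consequence of the unsolvability of the word problem, in the spirit of the Adian--Rabin theorem \cite{Rab}. To keep the rank small, we compress the presentation using Jacobson's matrix units associated with a one-sided inverse \cite{Jac}.

\begin{lemma}\label{l:zero}
Let $\kk$ be any field. There is no algorithm that decides, for a polynomial $f$ in $a,b,c$ with integer coefficients, whether the algebra
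$$\Lambda_f=\px{a,b,c}/(ba-1,\ f)$$
is zero. This remains true under the promise that $\Lambda_f$ has no nonzero finite-dimensional modules.
\end{lemma}

\begin{proof}
Fix a finitely presented monoid $\Gamma$ with unsolvable word problem \cite{Pos}. Given words $w,w'$ in its generators, let $C$ be the algebra obtained from $\kk\Gamma$ by adjoining generators $u,v$ and the relation $u(w-w')v=1$. If $w=w'$ in $\Gamma$, then $C=0$. Otherwise, $w-w'$ has infinite rank on a countably infinite direct sum of copies of $\kk\Gamma$. This space has countable dimension, so it admits operators $u,v$ satisfying the relation, and $C\neq0$.

After padding, write the presentation of $C$ with generators $z_0,\dots,z_{q-1}$ and relators $r_0,\dots,r_{q-1}$, all with integer coefficients. In $\px{a,b,c}$, set
$$e=1-ab,\qquad \zeta_i=eb^ice,\qquad \rho_i=e\,r_i(\zeta_0,\dots,\zeta_{q-1})\,e\qquad(0\le i<q),$$
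and
$$f=\sum_{i=0}^{q-1}a^i\rho_i+a^q(1-b^qceca).$$
We show that $\Lambda_f$ satisfies the promise, and that $\Lambda_f=0$ if and only if $C=0$.

In $\Lambda_f$ we have $e^2=e$ and $be=ea=0$. Multiplying $f=0$ on the left by $b^q$ and by $eb^i$ gives
\begin{equation}\label{e:full}
1=b^qceca\qquad\text{and}\qquad\rho_i=0\quad(0\le i<q).
\end{equation}
On a finite-dimensional module, $ba=1$ implies $e=0$, so the module is zero by \eqref{e:full}. Also by \eqref{e:full}, $z_i\mapsto\zeta_i$ defines a unital homomorphism $C\to e\Lambda_fe$. If $C=0$, then $e=0$, and hence $\Lambda_f=0$.

If $C\ne0$, take a $C$-module $V_0$ of countably infinite dimension. Let $V=\bigoplus_{i\ge0}a^iV_0$ be a direct sum of copies of $V_0$. Let $a$ act on $V$ as the forward shift and $b$ as the backward shift, with $bV_0=0$. Then $ba=1$, and $e$ is the projection onto $V_0$. Choose a linear bijection $\theta:V\to V_0$, and define $c$ on $V=V_0\oplus aV$ by
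$$c(\xi)=\sum_{i=0}^{q-1}a^iz_i\xi+a^q\theta^{-1}(\xi)\quad(\xi\in V_0),\qquad c(a\eta)=\theta(\eta)\quad(\eta\in V).$$
Then $\zeta_i$ acts on $V_0$ as $z_i$, so $\rho_i$ acts as zero. Furthermore, $eca=\theta$, and $b^qc$ restricts to $\theta^{-1}$ on $V_0$. So $b^qceca=1$ and $f$ acts as zero. Thus $V$ is a nonzero $\Lambda_f$-module.
\end{proof}

\begin{theorem}\label{t:fg}
Let $\kar\kk=p>0$ and $n\ge5$. There is no algorithm that decides whether a translation of $\px{x_1,\dots,x_n}$ has a finitely generated algebra of invariants. When this algebra is finitely generated, the degree needed to generate it is not bounded by any computable function of the degree of the translation.
\end{theorem}

\begin{proof}
Take $X\supseteq\{a,b,c\}$ with $|X|=n-2$. Given $f$ satisfying the promise in Lemma \ref{l:zero}, let $\sigma$ be the translation by $ba-1$ and $f$. The algebra $A/\ff$ contains $\Lambda_f$ as a retract. Thus it has no nonzero finite-dimensional modules, and it is zero if and only if $\Lambda_f$ is. By Proposition \ref{p:fg}, $F^\sigma$ is finitely generated if and only if $\Lambda_f=0$. This proves the first statement.

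Suppose that a computable degree bound exists, and let $\beta$ be its value for $\sigma$. Let $\mathfrak a$ be the ideal of $F^\sigma$ consisting of invariants with zero constant term. Let $J$ be the right ideal of $F$ generated by the elements of $\mathfrak a$ of total degree at most $\beta$. Generators of $J$ can be computed by linear algebra over the prime field.

The codimension of $\mathfrak aF$ in $F$ equals the rank of $F$ as a left $F^\sigma$-module. If $\Lambda_f=0$, then $J=\mathfrak aF$ by the choice of $\beta$, so $J$ has finite codimension by Proposition \ref{p:fg}. If $\Lambda_f\neq0$, then $J\subseteq\mathfrak aF$ has infinite codimension by the same proposition.

These two cases can be told apart. Fix a degree-lexicographic order, and reduce the generators of $J$ by right multiples of one another until no leading word is a prefix of another. The leading words of elements of $J$ are then exactly the words that begin with the leading word of a generator. If $\ell$ is the largest degree of a generator, $J$ has finite codimension if and only if every word of length $\ell$ begins in this way. So we can decide whether $\Lambda_f=0$, contrary to Lemma \ref{l:zero}.
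\end{proof}

\begin{theorem}\label{t:conj}
Let $\kk$ be any field and $n\ge 6$. There is no algorithm that decides whether a translation of $\px{x_1,\dots,x_n}$ is conjugate to the automorphism $(x_1,\dots,x_{n-1},x_n+1)$. In particular, the conjugacy problem in $\Aut\px{x_1,\dots,x_n}$ is unsolvable.
\end{theorem}

\begin{proof}
Take $X\supseteq\{a,b,c\}$ with $|X|=n-3$, and let $\sigma$ be the translation by $ba-1$, $f$ and $0$. By Theorem \ref{t:spare}(1), $\sigma$ is conjugate to $\tau$ if and only if $\Lambda_f=0$. Now apply Lemma \ref{l:zero}.
\end{proof}

The conjugating automorphism in Theorem \ref{t:spare} is tame, so the conjugacy problem is also unsolvable in every subgroup of $\Aut F$ that contains the tame automorphisms. In characteristic $p$, all the automorphisms in the last proof have order $p$ and free invariants, yet one cannot decide whether the rank is $p(n-1)+1$ or infinite.

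We close with the cases that our arguments do not reach.

\begin{question}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Is $F^G$ free for every finite subgroup $G$ of $\Aut F$? This is unresolved even for translations in characteristic $p$ with $\ff=A$ and no unused variable.
\item Is the conjugacy problem in $\Aut\px{x_1,\dots,x_n}$ solvable for $n=3,4,5$?
\end{enumerate}
\end{question}

\end{document}
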